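# Crosscap states and unoriented open/closed field theories for smooth proper dg categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gagnon-Ririe and Young attach a two-dimensional unoriented open/closed topological field theory (TFT) to a finite graded group $\hat G$, a twisted 2-cocycle $\hat\theta$ and a character $\lambda$. We extend their theorem to every smooth proper even Calabi–Yau dg category with a compatible duality, over any field and without semisimplicity. The crosscap state is a canonical Frobenius–Schur class in Hochschild homology. Its Möbius strip and Klein bottle trace formulas hold even without a Calabi–Yau structure. We obtain unoriented theories for $(\hat G,\hat\theta,\lambda)$-twisted Calabi–Yau and Landau–Ginzburg orientifolds, and a fixed point formula for the crosscap of the latter. The theory of Gagnon-Ririe and Young is the case where the target is a point.

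## 1. Introduction

### Previous results

Let $\pi:\hat G\to\{\pm1\}$ be a surjection of finite groups with kernel $G$. Let $\hat\theta$ be a normalized $\pi$-twisted 2-cocycle with restriction $\theta$ to $G$, and let $\lambda$ be a character of $\hat G$. The main theorem of [GY] constructs an unoriented open/closed TFT from a duality on $\mathrm{Rep}^\theta(G)$. Its crosscap state is
$$\nu=\sum_{\varsigma\in\hat G\setminus G}\frac{\lambda(\varsigma)}{\hat\theta(\varsigma,\varsigma)}\,l_{\varsigma^2}.$$
The algebraic axioms for such theories are due to Alexeevski–Natanzon [AN] and, in the closed sector, Turaev–Turner [TT]. The theories of [GY] are semisimple, as are the extended unoriented theories with values in algebras classified by Schommer-Pries [SP].

Beyond the semisimple case, the following is known.

* The oriented Cardy condition holds for smooth projective varieties and for smooth proper dg categories [CW, Shk, PV].
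* Involutive Calabi–Yau $A_\infty$-categories give chain-level open Klein theories [Br, FV]. These have universal open/closed extensions [FV] in the framework of Costello [Co]. The closed sector there need not be finite-dimensional, and the construction does not make it a Frobenius algebra.
* Crosscap states and parity-twisted index formulas were obtained by physical arguments by Brunner–Hori [BH] and, for Landau–Ginzburg models, by Hori–Walcher [HW]. Spellmann–Young [SY] constructed the corresponding dualities on equivariant matrix factorizations. In their introduction they state the expectation that these yield unoriented TFTs.

To my knowledge, no general construction of a crosscap state satisfying all the sewing relations was known outside the semisimple case. We give one, and deduce the open/closed form of the expectation of [SY] in even dimension.

### Conventions

We work over a field $k$. Complexes are $\mathbb Z/2$-graded; a $\mathbb Z$-grading is reduced modulo 2. Koszul signs caused by reordering letters are understood, as in $P(fg)=P(g)P(f)$. All other signs are displayed. The supertrace is written $\operatorname{str}$.

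Let $\mathcal C$ be a small dg category, and put $\operatorname{Ext}(V,W)=H^*\mathcal C(V,W)$. The category is *proper* if these spaces are finite-dimensional, and *smooth* if its diagonal bimodule is perfect. Write $HH(\mathcal C)$ for Hochschild homology and $Z$ for Hochschild cohomology. Each $\phi\in\operatorname{Ext}(V,V)$ has a class $[\phi]\in HH(\mathcal C)$.

A *duality* is a dg functor $P:\mathcal C^{op}\to\mathcal C$ with a dg natural isomorphism $\Theta:1\to PP$ such that $P(\Theta_V)\Theta_{PV}=1$. We assume that a category with duality has finite direct sums, which can always be adjoined.

A *boundary condition* is an object $V$ with an even isomorphism $\psi_V\in\operatorname{Ext}(V,PV)$ such that $P(\psi_V)\Theta_V=\psi_V$. Between boundary conditions, $f^\dagger=\psi_V^{-1}P(f)\psi_W$ defines an anti-involution $\operatorname{Ext}(V,W)\to\operatorname{Ext}(W,V)$. Every object $V$ is a summand of the hyperbolic boundary condition $V\oplus PV$.

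### New results

**Theorem 1.** Let $\mathcal C$ be a smooth proper dg category with duality. There are canonically defined

* an algebra involution $p$ of $Z$ and an involution $r$ of $HH(\mathcal C)$,
* a perfect even supersymmetric form $B$ on $HH(\mathcal C)$,
* an even class $q\in HH(\mathcal C)$, with associated functional $\kappa=B(-,q)$,

such that the following hold for all $a\in Z$, $x,y\in HH(\mathcal C)$, $\phi\in\operatorname{Ext}(V,V)$ and $\chi\in\operatorname{Ext}(W,W)$.

(a) We have $r(ax)=p(a)r(x)$, $\ r[\phi]=[P\phi]$, $\ B(ax,y)=B(x,p(a)y)$, and
$$B([\phi],[\chi])=\operatorname{str}\big(f\mapsto\phi fP(\chi)\mid\operatorname{Ext}(PW,V)\big).$$

(b) (Möbius strip) $\ \kappa[\phi]=\operatorname{str}\big(f\mapsto\phi\,\Theta_V^{-1}P(f)\mid\operatorname{Ext}(PV,V)\big)$.

(c) (Crosscap relation) $\ aq=p(a)q$.

(d) (Klein bottle) $\ \kappa(aq)=\operatorname{str}\big(x\mapsto r(ax)\mid HH(\mathcal C)\big)$.

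The form $B$ is the Mukai pairing transported by the duality. The new content is the class $q$ with properties (b)–(d). For $\phi=1$, the right side of (b) is a derived version of Shimizu's indicator [Shi]. In general the classes $[\phi]$ do not span $HH(\mathcal C)$, so (b) cannot serve as a definition of $\kappa$.

A *Calabi–Yau trace* is an even functional $t:HH(\mathcal C)\to k$ such that the traces $\operatorname{tr}_V(\phi)=t[\phi]$ give perfect pairings $\operatorname{Ext}(W,V)\otimes\operatorname{Ext}(V,W)\to k$.

A TFT is a symmetric monoidal functor from the unoriented open/closed bordism category, with labelled free boundaries, to finite-dimensional super vector spaces. All bordisms are allowed, including closed surfaces.

**Theorem 2.** Let $\mathcal C$ be a smooth proper dg category with a duality and a Calabi–Yau trace $t$.

(a) If $t\circ r=t$, there is an unoriented open/closed TFT with closed algebra $Z$ and open sector $(\operatorname{Ext},\dagger,\operatorname{tr})$ on all boundary conditions. Its crosscap state $Q\in Z$ is determined by $t(Qx)=\kappa(x)$.

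(b) Suppose $\operatorname{char}k\ne2$. The open sector $(\operatorname{Ext},\dagger,\operatorname{tr})$ extends to an unoriented open/closed TFT if and only if $\operatorname{tr}_{PV}(P\phi)=\operatorname{tr}_V(\phi)$ for all $V$ and $\phi$.

No lift of $t$ to cyclic or dihedral homology is required. The theories are at the level of cohomology; we make no claim about chain-level or fully extended refinements.

Now take $k=\mathbb C$. Let $\hat G$ act, not necessarily faithfully, on a target $X$ of one of two kinds.

* **(LG)** $X=\mathbb C^N$ with a linear action and $\mathrm{vol}=dx_1\wedge\dots\wedge dx_N$. A polynomial $w$ is given whose only critical point is $0$, with $w\circ\omega=\pi(\omega)w$ for $\omega\in\hat G$.
* **(CY)** $X$ is a smooth projective variety of dimension $N$ with a nowhere vanishing holomorphic $N$-form $\mathrm{vol}$, and $w=0$.

Let $\mathcal C$ be the dg category of $\theta$-twisted $G$-equivariant matrix factorizations of $w$, respectively bounded complexes of such vector bundles. Write $\rho$ for the twisted action on an object. For $m\in\{0,1\}$, Section 7 defines a duality on $\mathcal C$ from $(\hat G,\hat\theta,\lambda)$, shifted by $m$.

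**Theorem 3.** (a) Suppose $N$ is even and $\omega^*\mathrm{vol}=\pi(\omega)^m\mathrm{vol}$ for all $\omega\in\hat G$. Then $(X,w,\hat G,\hat\theta,\lambda)$ defines an unoriented open/closed TFT. When $X$ is a point, it restricts on twisted Real representations to the theory of [GY].

(b) In case (LG), for any $N$ and $m$ and with no condition on $\mathrm{vol}$,
$$\kappa=\frac{(-1)^m}{|G|}\sum_{\varsigma\in\hat G\setminus G}\frac{\lambda(\varsigma)}{\hat\theta(\varsigma,\varsigma)}\;\frac{2^{\dim X^\varsigma}}{\det(1-\varsigma\mid X/X^\varsigma)}\;\beta_\varsigma .$$
Here $\beta_\varsigma$ is a functional on $HH(\mathcal C)$ induced by restriction to the fixed subspace $X^\varsigma$ (see §7.4). For $\phi\in\operatorname{Ext}(E,E)$,
$$\beta_\varsigma[\phi]=\operatorname{str}\big(\rho(\varsigma^2)^{-1}\phi\mid H^*(E|_{X^\varsigma})\big).$$

For connected $X$, the condition on $\mathrm{vol}$ in (a) holds for some $m$ exactly when $G$ preserves $\mathrm{vol}$. For $X$ a point, (b) is the Frobenius–Schur formula of [GY].

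## 2. Standard facts on Hochschild homology

Let $M$ be a $\mathcal C$-bimodule. Let $C_n(\mathcal C,M)$ be the complex spanned by cyclically composable tensors $(f_0,\dots,f_n)$, with $f_0$ in $M$ and the other entries in $\mathcal C$. For $i<n$ the face $d_i$ composes $f_if_{i+1}$, and $d_n$ gives $(f_nf_0,f_1,\dots,f_{n-1})$. The homology of the direct sum total complex is $HH(\mathcal C,M)$. We use the following standard facts; see [Lo, Ke] and [PV, §1].

**(H1) Coefficients.** The space $HH(\mathcal C,M)$ and the maps $H^*M(V,V)\to HH(\mathcal C,M)$ are functorial on the derived category of bimodules. The algebra $Z$ of graded endomorphisms of the diagonal in that category is supercommutative, and it acts on $HH(\mathcal C)$. The maps $\tau_V(a)=a(1_V)$ are unital algebra maps $Z\to\operatorname{Ext}(V,V)$, and
$$\tau_W(a)f=f\tau_V(a),\qquad a[\phi]=[\tau_V(a)\phi],\qquad [fg]=[gf].$$

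**(H2) Künneth.** The shuffle map gives
$$HH(\mathcal C,M)\otimes HH(\mathcal C',M')\cong HH(\mathcal C\otimes\mathcal C',M\boxtimes M').$$
It is natural for simplicial maps and compatible with exchanging the factors.

**(H3) Morita invariance.** Naturally quasi-isomorphic dg functors induce the same map on $HH$. A Morita equivalence identifies Hochschild homology, Hochschild cohomology and the action in (H1). This applies to the Yoneda embedding of $\mathcal D$ in the dg category $\widehat{\mathcal D}$ of cofibrant perfect right modules. For such a module $M$, the element $\tau_M(z)$ is the endomorphism $1\otimes z$ of $M=M\otimes^L_{\mathcal D}\mathcal D$.

**(H4) The supertrace.** Let $\mathcal V$ be the dg category of complexes with finite-dimensional cohomology, of suitably bounded cardinality. It is quasi-equivalent to its subcategory of finite-dimensional complexes. On that subcategory, take the supertrace on $C_0$ and zero on $C_n$ for $n>0$. This defines an isomorphism $\operatorname{Str}:HH(\mathcal V)\to k$ with $\operatorname{Str}[\phi]=\operatorname{str}(H^*\phi)$. It is multiplicative for tensor products, since $[1_k]$ spans $HH(\mathcal V)$.

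## 3. The Frobenius–Schur functional of a form

In this section $\mathcal C$ is any dg category. Put $\mathcal D=\mathcal C\otimes\mathcal C$, and let $\mathrm{sw}$ exchange the factors.

A *form* on $\mathcal C$ is a dg functor $b:\mathcal D\to\mathcal V$ together with closed even maps $\sigma:b(V,W)\to b(W,V)$ such that $\sigma\, b(f,g)=b(g,f)\,\sigma$. We require neither nondegeneracy nor $\sigma^2=1$.

For a $\mathcal D$-bimodule $K$, put $K^{\mathrm{sw}}(U,U')=K(U,\mathrm{sw}\,U')$. A tensor $(f_0\otimes g_0,\dots,f_n\otimes g_n)$ in $C_n(\mathcal D,\mathcal D^{\mathrm{sw}})$ is the same thing as a cyclically composable word $(f_0,\dots,f_n,g_0,\dots,g_n)$. This simplicial object is the edgewise subdivision of $C_\bullet(\mathcal C)$ used in [BHM]. Define the *collapse* $c:C_\bullet(\mathcal D,\mathcal D^{\mathrm{sw}})\to C_\bullet(\mathcal C)$ by
$$c(f_0\otimes g_0,\dots,f_n\otimes g_n)=(g_0g_1\cdots g_nf_0,\ f_1,\dots,f_n).$$

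**Lemma 4.** The collapse is simplicial and induces an isomorphism on homology. On homology, $c\circ(a\otimes1)=a\circ c=c\circ(1\otimes a)$ for all $a\in Z$.

*Proof.* The cyclic words $(f_0,\dots,f_n,g_0,\dots,g_j)$ form a bisimplicial complex. The faces in the $n$-direction compose an $f_i$ with the next letter. The faces in the $j$-direction compose a $g_i$ with the next letter. The diagonal is $C_\bullet(\mathcal D,\mathcal D^{\mathrm{sw}})$.

For fixed $n$, the letters $(g_0,\dots,g_j,f_0)$ form the bar resolution of the diagonal bimodule. Composing them is its augmentation. The first claim therefore follows from exactness of the bar resolution and the Eilenberg–Zilber theorem.

The formula for $c$ still makes sense if $f_0$ lies in a bimodule $M$, or if $g_0$ does. It gives maps to $C_\bullet(\mathcal C,M)$ from $C_\bullet(\mathcal D,(M\boxtimes\mathcal C)^{\mathrm{sw}})$ and from $C_\bullet(\mathcal D,(\mathcal C\boxtimes M)^{\mathrm{sw}})$. Both are natural in $M$, and all three functors of $M$ preserve quasi-isomorphisms. The induced maps on homology are thus natural on the derived category, which is the second claim. ∎

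Given a form, let $\mathcal E(U,U')=\operatorname{Hom}_k(bU,bU')$. Let $\mathrm{act}:\mathcal D\to\mathcal E$ be the bimodule map given by $b$. Composition with $\sigma$ is a bimodule map $\mathcal E^{\mathrm{sw}}\to\mathcal E$. Define
$$B_b:\ HH(\mathcal C)^{\otimes2}\cong HH(\mathcal D)\xrightarrow{\mathrm{act}}HH(\mathcal D,\mathcal E)\xrightarrow{b}HH(\mathcal V)\xrightarrow{\operatorname{Str}}k,\tag{1}$$
$$\kappa_{b,\sigma}:\ HH(\mathcal C)\xrightarrow{c^{-1}}HH(\mathcal D,\mathcal D^{\mathrm{sw}})\xrightarrow{\mathrm{act}}HH(\mathcal D,\mathcal E^{\mathrm{sw}})\xrightarrow{\sigma}HH(\mathcal D,\mathcal E)\xrightarrow{b}HH(\mathcal V)\xrightarrow{\operatorname{Str}}k.\tag{2}$$
Thus $\kappa_{b,\sigma}\circ c$ is $\operatorname{Str}$ composed with the map induced by
$$(f_i\otimes g_i)_{i=0}^n\longmapsto\big(\sigma\, b(f_0,g_0),\ b(f_1,g_1),\dots,b(f_n,g_n)\big).\tag{3}$$
The functional $\kappa_{b,\sigma}$ is even and linear in $\sigma$. It is compatible with pulling forms back along dg functors.

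**Lemma 5.**

(i) $\kappa_{b,\sigma}[\phi]=\operatorname{str}\big(\sigma\, b(\phi,1)\mid H^*b(V,V)\big)$.

(ii) The tensor product of forms on $\mathcal C$ and $\mathcal C'$ has functional $\kappa\otimes\kappa'$. In particular, tensoring a form with a finite-dimensional super vector space carrying an even endomorphism $T$ multiplies $\kappa$ by $\operatorname{str}T$.

(iii) $\kappa$ is additive in short exact sequences of forms. It is unchanged by surjective quasi-isomorphisms of forms.

(iv) Let $\Phi:\mathcal C\to\mathcal V$ be a dg functor with a closed even natural endomorphism $\alpha$. Let $HH(\Phi,\alpha)$ be induced by
$$(f_0,\dots,f_n)\mapsto(\alpha\Phi f_0,\Phi f_1,\dots,\Phi f_n).$$
Then the form $\Phi V\otimes\Phi W$ with $\sigma(v\otimes v')=v'\otimes\alpha v$ has functional $\operatorname{Str}\circ HH(\Phi,\alpha)$.

*Proof.* (i) In simplicial degree zero, $c(\phi\otimes1)=\phi$. Apply (3).

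(ii) For a tensor product of forms, $c$ and (3) are the levelwise tensor products of the corresponding maps for the factors. Use (H2) and (H4). For the last sentence take $\mathcal C'=k$ and use (i).

(iii) Let $\mathcal F$ be the dg category of pairs $E'\subset E$ in $\mathcal V$, with linear maps preserving the subcomplex. For an exact sequence $0\to b'\to b\to b''\to0$ compatible with $\sigma$, the map (3) for $b$ lifts to $C_\bullet(\mathcal F)$. The maps (3) for $b',b,b''$ are the composites of this lift with the functors $E'$, $E$, $E/E'$.

After choosing a graded splitting, a pair is the cone of a closed morphism
$$(0\subset(E/E')[-1])\to(E'\subset E').$$
Both terms are homotopy equivalent to finite-dimensional pairs. Hence $\mathcal F$ is quasi-equivalent to its subcategory of finite-dimensional pairs. There the claim is additivity of the ordinary supertrace.

If $b'$ has acyclic values, then (3) for $b'$ factors through the category of contractible complexes, whose Hochschild homology is zero. Applying this to the kernel of a surjective quasi-isomorphism gives the second statement.

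(iv) Apply $\Phi$ to all letters and multiply $\Phi f_0$ by $\alpha$. This operation commutes with $c$ because $\alpha$ is natural. So we may assume $\mathcal C=\mathcal V$, $\Phi=1$ and $\alpha=1$. Both functionals then take the value $1$ on the generator $[1_k]$. ∎

## 4. Proof of Theorem 1

The duality defines a form
$$b(V,W)=\mathcal C(PW,V),\qquad b(\phi,\chi)f=\phi fP(\chi),\qquad\sigma f=\Theta_W^{-1}P(f).$$
Put $B=B_b$ and $\kappa=\kappa_{b,\sigma}$.

Part (b) is Lemma 5(i) together with cyclicity of the supertrace. The formula for $B([\phi],[\chi])$ follows from (1). Since $\sigma$ is a natural isomorphism $b\circ\mathrm{sw}\cong b$, the form $B$ is supersymmetric by (H2) and (H3).

### 4.1. The involutions

Consider the pairs $(V,\psi_V)$ for which $\psi_V$ is a closed even isomorphism and $P(\psi_V)\Theta_V=\psi_V$ holds at chain level. Give them the morphism complexes of $\mathcal C$. The forgetful functor is a Morita equivalence, because every $V$ is a summand of the pair
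$$\Big(V\oplus PV,\ \begin{pmatrix}0&1\\ \Theta_V&0\end{pmatrix}\Big).$$
On this category of pairs, $\dagger$ is a strict anti-involution fixing the objects. The identity $\psi_W^{-1}P(\psi_W)=\Theta_W^{-1}$ shows that $f\mapsto f\psi_W$ identifies the pulled-back form with
$$b(V,W)=\mathcal C(W,V),\qquad b(\phi,\chi)f=\phi f\chi^\dagger,\qquad\sigma f=f^\dagger.\tag{4}$$
By (H3), we may replace $\mathcal C$ by the category of pairs for the rest of this section.

A bimodule $M$ has a conjugate $M^\dagger$, with elements $u^\dagger$ for $u\in M$ and action $fu^\dagger g=(g^\dagger uf^\dagger)^\dagger$. Conjugation is an exact involution of the category of bimodules, and $\mathcal C^\dagger=\mathcal C$. It therefore induces an algebra involution $p$ of $Z$. The formula
$$r(f_0,\dots,f_n)=(-1)^{n(n+1)/2}(f_0^\dagger,f_n^\dagger,\dots,f_1^\dagger)$$
defines a map $HH(\mathcal C,M)\to HH(\mathcal C,M^\dagger)$ which is natural in $M$ and squares to the identity. Naturality gives $r(ax)=p(a)r(x)$.

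For an endomorphism $\phi$ of an object $V$ of the original category, $(\phi\oplus0)^\dagger=0\oplus P\phi$ on $V\oplus PV$. Hence $r[\phi]=[P\phi]$.

### 4.2. Nondegeneracy

This step is Shklyarov's argument [Shk]; see also [PV, §1.2]. Let $\Delta$ be the right $\mathcal D$-module
$$\Delta(V,W)=\mathcal C(V,W),\qquad u\cdot(f\otimes g)=g^\dagger uf.$$
It is perfect because $\mathcal C$ is smooth. Choose a cofibrant replacement $\tilde\Delta$ and put
$$\gamma=[1_{\tilde\Delta}]\in HH(\widehat{\mathcal D})=HH(\mathcal C)^{\otimes2}.$$

Send $V$ to the $\mathcal C^{\otimes3}$-module $\tilde\Delta\boxtimes\mathcal C(-,V)$, and then tensor the last two variables with $b$. The result is naturally quasi-isomorphic to $\mathcal C(-,V)$. On Hochschild homology, the first functor gives $x\mapsto\gamma\otimes x$ and the second gives $1\otimes B$. Therefore
$$(1\otimes B)(\gamma\otimes x)=x.$$
It follows that $HH(\mathcal C)$ is finite-dimensional and $B$ is perfect. Define $q$ by $\kappa=B(-,q)$. Taking $x=q$ gives
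$$(1\otimes\kappa)\gamma=q.\tag{5}$$

### 4.3. The crosscap relation

Use $\dagger$ to identify left $\mathcal D$-modules with $\mathcal C$-bimodules. By (4), $b$ becomes the diagonal, and there is a natural isomorphism
$$(M\boxtimes M')\otimes^L_{\mathcal D}b\cong M\otimes^L_{\mathcal C}M'^{\,\dagger}.$$
Thus $a\otimes1$ and $1\otimes p(a)$ induce the same endomorphism of $b$ in the derived category.

The derived tensor–Hom adjunction identifies bimodule morphisms $K\to\mathcal E$ with module morphisms $K\otimes^L_{\mathcal D}b\to b$, naturally in $K$. It sends $\mathrm{act}$ to the identity of $b$. Consequently
$$\mathrm{act}\circ(a\otimes1)=\mathrm{act}\circ(1\otimes p(a))\tag{6}$$
in the derived category of $\mathcal D$-bimodules.

Substituting (6) in (1) gives $B(ax,y)=B(x,p(a)y)$, which completes (a). Substituting (6) in (2) and using Lemma 4 gives $\kappa(ax)=\kappa(p(a)x)$. Hence $B(x,p(a)q)=B(x,aq)$ for all $x$. This proves (c).

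### 4.4. The Klein bottle

The Klein bottle is the double of the Möbius strip. Accordingly, we apply the Möbius formula to the diagonal.

The category $\mathcal D$ has the anti-involution $(f\otimes g)^\dagger=f^\dagger\otimes g^\dagger$, which turns a right module $M$ into a left module $M^\dagger$. On $\widehat{\mathcal D}$ consider the form
$$\hat b(M,M')=M\otimes_{\mathcal D}M'^{\,\dagger},\qquad\hat\sigma(u\otimes v^\dagger)=v\otimes u^\dagger .$$
It takes values in $\mathcal V$ because $\mathcal D$ is proper. On representable modules it is the tensor square of (4). By Lemma 5(ii), its functional is $\kappa\otimes\kappa$.

We have $\Delta\otimes^L_{\mathcal D}(M\boxtimes\mathcal C)\cong M$ naturally in $M$. So by (H3), $\tau_{\tilde\Delta}(a\otimes1)$ is $a$ itself, viewed as an endomorphism $a_\Delta$ of the diagonal. By (H1), $[a_\Delta]=(a\otimes1)\gamma$. Equation (5) and Lemma 5(i) now give
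$$\kappa(aq)=(\kappa\otimes\kappa)[a_\Delta]=\operatorname{str}\big(\hat\sigma\circ(a_\Delta\otimes1)\mid H^*(\Delta\otimes^L_{\mathcal D}\Delta^\dagger)\big).\tag{7}$$

It remains to identify the operator in (7). Compute the derived tensor product by the two-sided bar construction, using the quasi-isomorphisms
$$\tilde\Delta\otimes_{\mathcal D}\tilde\Delta^\dagger\longleftarrow\mathrm{Bar}(\tilde\Delta,\mathcal D,\tilde\Delta^\dagger)\longrightarrow\mathrm{Bar}(\Delta,\mathcal D,\Delta^\dagger).$$
They intertwine $\hat\sigma$ with the signed reversal
$$(u\,|\,h_1|\cdots|h_n\,|\,v)\longmapsto(-1)^{n(n+1)/2}(v^\dagger\,|\,h_n^\dagger|\cdots|h_1^\dagger\,|\,u^\dagger).$$
Here $\Delta^\dagger=b$, so in the last bar construction $u$ and $v$ are morphisms of $\mathcal C$. Writing $h_i=f_i\otimes g_i$, a bar tensor is a cyclically composable word
$$(u,f_1,\dots,f_n,v,g_n^\dagger,\dots,g_1^\dagger).$$
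This is Segal's subdivision [Se] of $C_\bullet(\mathcal C)$. Put
$$c'(u\,|\,h_1|\cdots|h_n\,|\,v)=(vg_n^\dagger\cdots g_1^\dagger u,\ f_1,\dots,f_n).$$

The proof of Lemma 4, with the $j$-direction reversed, shows that $c'$ is a quasi-isomorphism. It is natural in the bimodule containing $u$, so it intertwines $a_\Delta\otimes1$ with the action of $a$. Finally, $c'$ of the reversed tensor is
$$(-1)^{n(n+1)/2}(u^\dagger g_1\cdots g_nv^\dagger,\ f_n^\dagger,\dots,f_1^\dagger),$$
which equals $r\,c'(u\,|\,h_1|\cdots|h_n\,|\,v)$.

So $c'$ carries the operator in (7) to $x\mapsto r(ax)$. This proves (d) and completes the proof of Theorem 1. ∎

## 5. Sewing

The following is a super version of the sufficiency part of the classification in [AN, TT, GY]. Since odd states are essential here, we include a proof.

**Proposition 6.** Suppose given:

* a finite-dimensional supercommutative Frobenius algebra $(Z,\epsilon)$ with $\epsilon$ even, an algebra involution $p$ with $\epsilon p=\epsilon$, and an even element $Q\in Z$;
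* a category $\mathcal B$ enriched in finite-dimensional super vector spaces, with even cyclic nondegenerate traces $\operatorname{tr}$ and an anti-involution $\dagger$ fixing the objects;
* unital algebra maps $\tau_V:Z\to\mathcal B(V,V)$ with $\tau_W(a)f=f\tau_V(a)$.

Define $\tau^V$ by $\epsilon(a\,\tau^V\phi)=\operatorname{tr}(\tau_V(a)\phi)$. Assume:

1. $\tau^V(\phi^\dagger)=p(\tau^V\phi)$;
2. $\epsilon(\tau^W\chi\cdot\tau^V\phi)=\operatorname{str}(f\mapsto\chi f\phi\mid\mathcal B(V,W))$;
3. $\epsilon(Q\,\tau^V\phi)=\operatorname{str}(f\mapsto\phi f^\dagger\mid\mathcal B(V,V))$;
4. $Qp(a)=Qa$;
5. $\epsilon(Q^2a)=\operatorname{str}(z\mapsto p(az)\mid Z)$.

Then these data define an unoriented open/closed TFT with crosscap state $Q$.

*Proof.* **State spaces.** Assign $Z$ to an oriented circle and $\mathcal B(V,W)$ to an interval oriented from $V$ to $W$. A state on an unoriented circle or interval is a pair of states for its two orientations, exchanged by $p$ or $\dagger$. For a disjoint union take the tensor product.

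Pair two states by reading them in opposite orientations, multiplying, and applying $\epsilon$ or $\operatorname{tr}$. Condition 1 gives $\operatorname{tr}\phi^\dagger=\operatorname{tr}\phi$, so this is a well-defined perfect supersymmetric pairing.

Using these pairings, we may regard all gluing boundary as incoming. It then suffices to define even amplitudes with four properties: they are diffeomorphism invariant; they are multiplicative under disjoint union; cylinders and strips give the pairings; and gluing two boundary pieces corresponds to inserting the copairing.

**Amplitudes.** Let $\sum e_j\otimes e^j$ be the copairing of $(Z,\epsilon)$ and put $h=\sum e_je^j$. Condition 5 says $Q^2=\sum p(e_j)e^j$. With condition 4 this gives $Qh=Q^3$. Also $p(h)=h$.

Let $\Sigma$ be connected. Each oriented circle $C$ of its boundary determines an element $z_C\in Z$:

* for a gluing circle, $z_C$ is the inserted state;
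* otherwise $z_C=\tau^V(\phi_1\cdots\phi_l)$, the cyclic composite of the open states on $C$, which is $\tau^V(1)$ for a free circle labelled $V$.

The starting point is irrelevant, because $\operatorname{tr}$ is cyclic and $\tau_V(a)$ is central. By condition 1, reversing $C$ replaces $z_C$ by $p(z_C)$. Define
$$\langle\Sigma\rangle=\begin{cases}\epsilon\big(h^g\prod_Cz_C\big)&\text{if $\Sigma$ is orientable of genus }g,\\[2pt] \epsilon\big(Q^\ell\prod_Cz_C\big)&\text{if $\Sigma$ has $\ell\ge1$ crosscaps.}\end{cases}$$
In the first case orient the circles using an orientation of $\Sigma$. The choice is immaterial, since $\epsilon p=\epsilon$ and $p(h)=h$. In the second case orient them arbitrarily, which is allowed by condition 4. Extend multiplicatively to disconnected surfaces. All the required properties except gluing are now immediate.

**Gluing circles.** For circles on different components, use
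$$\sum\epsilon(xe_j)\epsilon(e^jy)=\epsilon(xy),\qquad h^gQ^\ell=Q^{\ell+2g}\quad(\ell\ge1).$$
For two circles on one orientable component, the copairing inserts $h$ if the result is orientable, and $\sum p(e_j)e^j=Q^2$ if it is not. On a non-orientable component it changes $Q^\ell$ to $Q^{\ell+2}$. In each case this is the amplitude of the glued surface.

**Gluing intervals.** Cut off collars of the boundary circles that contain the two intervals. By the circle case, it suffices to check the gluing on these collars.

Write $a,a'$ for the closed states on the cuts, acting through the maps $\tau_V$. Write $x,y$ for the composites of the remaining open states, and $\sum f_i\otimes f^i$ for the open copairing. We use $\tau^V(a\phi)=a\tau^V(\phi)$ and $\sum\operatorname{tr}(T(f_i)f^i)=\operatorname{str}T$. There are three cases.

*The intervals lie on different circles.* Two annuli glue to a pair of pants, and
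$$\sum\operatorname{tr}(axf_i)\operatorname{tr}(f^iya')=\epsilon\big(aa'\tau^V(xy)\big).$$

*They lie on one circle and the band is untwisted.* The annulus becomes a pair of pants. By condition 2,
$$\sum\operatorname{tr}(axf_iyf^i)=\operatorname{str}(f\mapsto axfy)=\epsilon(a\,\tau^Wx\,\tau^Vy).$$

*They lie on one circle and the band is twisted.* The annulus becomes a projective plane with two holes. The new boundary circle carries $xy^\dagger$, where $x,y\in\mathcal B(W,V)$. Inserting the copairing gives the supertrace of $f\mapsto axf^\dagger y$ on $\mathcal B(W,V)$.

This map is $f\mapsto axf^\dagger\in\mathcal B(V,V)$ followed by $u\mapsto uy$. The composite in the other order is $u\mapsto axy^\dagger u^\dagger$. By condition 3, the supertrace is $\epsilon(Qa\,\tau^V(xy^\dagger))$.

In all three cases we obtain the amplitude of the glued surface. ∎

## 6. Proof of Theorem 2

**(a)** Let $\mathcal C^\vee$ be the linear dual of the diagonal bimodule. By adjunction, $HH(\mathcal C,M)^\vee$ is naturally the space of derived bimodule morphisms $M\to\mathcal C^\vee$. The morphism $\mathcal C\to\mathcal C^\vee$ corresponding to $t$ induces the trace pairings on cohomology, so it is an isomorphism. Hence
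$$Z\otimes HH(\mathcal C)\to k,\qquad a\otimes x\mapsto t(ax)\tag{8}$$
is a perfect pairing.

Define the even class $\Omega$ by $B(\Omega,-)=t$. Then $B(a\Omega,x)=t(p(a)x)$. Since $B$ and (8) are perfect, $a\mapsto a\Omega$ is an isomorphism $Z\to HH(\mathcal C)$. Define $\epsilon$, $\tau^V$ and $Q$ by
$$\epsilon(a)=t(a\Omega),\qquad\tau^V(\phi)\,\Omega=[\phi],\qquad Q\,\Omega=q.$$
By (8), $(Z,\epsilon)$ is a Frobenius algebra. By (H1),
$$\epsilon(a\,\tau^V\phi)=t(a[\phi])=\operatorname{tr}(\tau_V(a)\phi).$$
Symmetry of $B$ gives
$$\epsilon(p(a))=B(a\Omega,\Omega)=B(\Omega,a\Omega)=\epsilon(a).$$
The hypothesis $t\circ r=t$ now gives
$$t(a\,r\Omega)=t\big(r(p(a)\Omega)\big)=\epsilon(p(a))=t(a\Omega)$$
for all $a$. So $r\Omega=\Omega$, and therefore
$$r(a\Omega)=p(a)\Omega,\qquad B\big(a\Omega,r(a'\Omega)\big)=\epsilon(aa').\tag{9}$$

We check conditions 1–5 of Proposition 6 for the category of boundary conditions. On cohomology, the identification (4) is valid for all boundary conditions.

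*Condition 1.* This follows from $[\phi^\dagger]=[P\phi]=r[\phi]$ and (9).

*Condition 2.* By (9), Theorem 1(a) and (4),
$$\epsilon(\tau^W\chi\cdot\tau^V\phi)=B([\chi],[\phi^\dagger])=\operatorname{str}(f\mapsto\chi f\phi).$$

*Condition 4.* This is Theorem 1(c). It implies $\epsilon(p(Q)a)=\epsilon(Qp(a))=\epsilon(Qa)$, so $p(Q)=Q$. Hence
$$\kappa(x)=B(Q\Omega,x)=t(Qx).$$

*Condition 3.* We now have $\epsilon(Q\,\tau^V\phi)=\kappa[\phi]$. Apply Theorem 1(b) and (4).

*Condition 5.* We have $\epsilon(Q^2a)=t(Qaq)=\kappa(aq)$. Apply Theorem 1(d) and (9).

Proposition 6 gives the TFT.

**(b)** In any unoriented TFT, reflecting a disc with one gluing interval gives $\operatorname{tr}(\phi^\dagger)=\operatorname{tr}(\phi)$. Applied to $\phi\oplus0$ on $V\oplus PV$, this is the stated condition.

Conversely, suppose the condition holds. By Theorem 1(a), the functional $t'=\frac12(t+t\circ r)$ induces the same traces $\operatorname{tr}_V$ as $t$. So $t'$ is a Calabi–Yau trace, and $t'\circ r=t'$. Apply (a). ∎

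## 7. Orientifolds: proof of Theorem 3

### 7.1. The category and its duality

In case (LG), let $R=\mathbb C[X]$. Let $\mathcal C_0$ be the dg category of finite free $\mathbb Z/2$-graded $R$-modules with an odd operator $\delta$ such that $\delta^2=w$.

In case (CY), let $R$ be the Dolbeault algebra of $X$. Let $\mathcal C_0$ consist of the Dolbeault dg modules of bounded complexes of vector bundles.

In both cases $\hat G$ acts on $R$ by $\omega(a)=(\omega^{-1})^*a$. Let $\Gamma=\mathbb C^\times\times\hat G$, with product
$$(z,\omega)(z',\omega')=\big(z\,z'^{\,\pi(\omega)}\,\hat\theta(\omega,\omega'),\ \omega\omega'\big),$$
and let $\Gamma_+$ be the preimage of $G$.

An object of $\mathcal C$ is an object of $\mathcal C_0$ with a semilinear $\Gamma_+$-action that commutes with the differential and in which $z\in\mathbb C^\times$ acts by $z$. We write $\rho(g)$ for the action of $(1,g)$. The morphism complexes are $\mathcal C_0(E,F)^G$. If $s\in\Gamma$ lies over $\varsigma\notin G$, then
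$$s^{-2}\ \text{ acts as }\ \hat\theta(\varsigma,\varsigma)^{-1}\rho(\varsigma^2)^{-1}.\tag{10}$$

Fix such an $s$. For $F\in\mathcal C$, let ${}^sF$ be a copy of the vector space $F$, with the same differential, with elements ${}^sf$, and with
$$s(a)\cdot{}^sf={}^s(af),\qquad g\cdot{}^sf=\lambda(g)^{-1}\,{}^s(s^{-1}gs\,f)\qquad(a\in R,\ g\in\Gamma_+).$$
Its differential squares to $-w$, and $z\in\mathbb C^\times\subset\Gamma_+$ acts on it by $z^{-1}$. Let $L$ be a line of parity $m$ and put
$$PF=\operatorname{Hom}_R({}^sF\otimes L,R)\in\mathcal C.$$
Then $\mathcal C(PF,E)=b_s(E,F)^G$, where $b_s(E,F)=E\otimes_R{}^sF\otimes L$. Define
$$\sigma_s(e\otimes{}^sf\otimes l)=\lambda(s)\,f\otimes{}^s(s^{-2}e)\otimes l .$$
This is a well-defined $s^{-1}$-semilinear chain map, natural in $E,F\in\mathcal C$. Substitution gives
$$\sigma_s\,g=(s^{-1}gs)\,\sigma_s,\qquad\sigma_s^2=s^{-2},$$
where $\Gamma_+$ acts diagonally, through $G$. So $\sigma_s$ restricts to a natural involution $\sigma$ on invariants.

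By the Yoneda lemma, $\sigma(f)=\eta_FP(f)$, where $\eta_F=\sigma(1_{PF}):PPF\to F$ is natural in $F$. The map $\eta_F$ is invertible: as a tensor, it arises from the nondegenerate tensor $1_{PF}$ by a flip and an invertible map on one factor. The equation $\sigma^2=1$ gives $\eta_{PF}P(\eta_F)=1$.

Thus $\Theta=\eta^{-1}$ makes $P$ a duality, and its form in the sense of Section 4 is $(b_s^G,\sigma)$. Such dualities appear in [HW, SY, GY].

### 7.2. Smoothness and properness

The category $\mathcal C_0$ is smooth and proper and has a split generator. For (CY) see [Or]. For matrix factorizations of an isolated singularity over $\mathbb C[[x]]$, this is proved in [Dy], the generator being the Koszul factorization of the residue field.

Completion is a Morita equivalence from our polynomial category to the complete one. Indeed, the Ext modules are finitely generated and killed by the $\partial_iw$, so they are unchanged by completion, and the generator is defined over $R$.

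Properness of $\mathcal C$ follows by taking invariants. For smoothness, let $T\in\mathcal C$ be induced from a generator of $\mathcal C_0$. Then $A=\mathcal C_0(T,T)$ is a smooth dg algebra with a $G$-action.

Each $E\in\mathcal C$ is a summand of $\operatorname{Ind}\operatorname{Res}E$. So $\operatorname{Ind}\operatorname{Res}T=T\otimes\mathbb C[G]$ generates $\mathcal C$. Its endomorphism algebra is $A'=A\rtimes G$.

The $A'$-bimodule $A'\otimes_AA'$ is perfect, being induced from the diagonal of $A$. Its multiplication map to $A'$ is split by $1\mapsto|G|^{-1}\sum_g g\otimes g^{-1}$. Hence $A'$, and with it $\mathcal C$, is smooth.

### 7.3. Proof of (a)

We first recall Calabi–Yau traces $t_0$ on $\mathcal C_0$.

In case (CY), $\phi\mapsto\int_X\mathrm{vol}\wedge\operatorname{str}\phi$ is a closed cyclic trace at chain level. It therefore defines a functional $t_0$ on Hochschild homology, which is nondegenerate by Serre duality.

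In case (LG), Polishchuk and Vaintrob [PV] identify $HH(\mathcal C_0)$ with $\Omega_X^N/dw\wedge\Omega_X^{N-1}$, placed in parity $N$. They show that $[\phi]$ becomes a fixed nonzero multiple of $\operatorname{str}(\phi\,(d\delta)^N)$. The Grothendieck residue thus gives a functional with
$$t_0[\phi]=\operatorname{Res}\left[\frac{\operatorname{str}(\phi\,(d\delta)^N)}{\partial_1w,\dots,\partial_Nw}\right].$$
This is the Kapustin–Li trace, whose pairings are perfect [DM].

In both cases $t_0$ is even because $N$ is even. It transforms as follows.

* **Transport by $\omega\in\hat G$** multiplies it by $\pi(\omega)^m$. In case (CY) this is a change of variables. In case (LG), differentiate $w\circ\omega=\pi(\omega)w$ and apply the transformation law for residues. This gives
$$\operatorname{Res}[\omega^*\xi/\partial w]=\pi(\omega)^N\det(\omega)^{-1}\operatorname{Res}[\xi/\partial w],$$
and $\det\omega=\pi(\omega)^m$ by hypothesis.
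* **Dualizing** does not change the integrand. In case (LG) the dual has operator $-\delta^T$, and $d\delta$ has even total parity. So $\operatorname{str}(\phi^T(-d\delta^T)^N)=\operatorname{str}(\phi(d\delta)^N)$.
* **Tensoring with $L$** multiplies the integrand by $(-1)^m$.

The trace pairings of $\mathcal C_0$ are therefore $G$-invariant, so they remain perfect on invariants. Hence $t=|G|^{-1}t_0\circ HH(\operatorname{Res})$, with $\operatorname{Res}:\mathcal C\to\mathcal C_0$ the forgetful functor, is a Calabi–Yau trace on $\mathcal C$. Moreover
$$\operatorname{tr}_{PE}(P\phi)=(-1)^m(-1)^m\operatorname{tr}_E(\phi)=\operatorname{tr}_E(\phi).$$
Theorem 2 gives the TFT, using the trace $\frac12(t+t\circ r)$. The comparison with [GY] is in §7.5.

### 7.4. Proof of (b)

The proof uses two Koszul resolutions, in the manner of the $K$-theoretic Lefschetz formula and of cyclic Adams operations [BMTW].

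Fix $\varsigma\notin G$. Let $J\subset R$ be the space of linear forms vanishing on $X^\varsigma$. Put $S=R/(J)$ and $\bar E=E\otimes_RS$.

Since $w\circ\varsigma=-w$, the potential vanishes on $X^\varsigma$, so $\bar E$ is a complex. The operator $\partial_i\delta$ is a null-homotopy of $\partial_iw$, so $\bar E$ has finite-dimensional cohomology. Define, in the notation of Lemma 5(iv),
$$\beta_\varsigma=\operatorname{Str}\circ HH\big(E\mapsto\bar E,\ \rho(\varsigma^2)^{-1}\big).$$

**Step 1: averaging.** The projector $\Pi=|G|^{-1}\sum_gg$ commutes with $\sigma_s$. By additivity and linearity in $\sigma$,
$$\kappa=\kappa_{b_s,\sigma_s\Pi}=\frac1{|G|}\sum_{g\in G}\kappa_{b_s,\sigma_sg}.$$
Lift $g$ to $\Gamma_+$ and put $u=g^{-1}s$. The map $e\otimes{}^uf\mapsto e\otimes{}^s(s^{-1}uf)$ is a natural isomorphism $b_u\to b_s$. It carries $\sigma_u$ to $\sigma_sg$, because
$$\sigma_sg\big(e\otimes{}^s(s^{-1}uf)\big)=\lambda(u)\,f\otimes{}^s(s^{-1}u\cdot u^{-2}e).$$
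Hence $\kappa=|G|^{-1}\sum_{\varsigma\notin G}\kappa_{b_u,\sigma_u}$, where $u$ is a lift of $\varsigma$.

**Step 2: restriction to the fixed subspace.** Tensor $b_u$ over $R$ with the Koszul resolution $R\otimes\Lambda^\bullet J\to S$, and use $\sigma_u\otimes u^{-1}$. Since $b_u(E,F)$ is free over $R$, this gives a surjective quasi-isomorphism of forms onto
$$\bar b(E,F)=\bar E\otimes_S\bar F\otimes L,\qquad\bar\sigma(e\otimes f\otimes l)=\lambda(\varsigma)\,f\otimes u^{-2}e\otimes l.$$
The finite filtration by Koszul degree has quotients $b_u\otimes\Lambda^iJ$, with $\Lambda^iJ$ in parity $i$. On $J=(X/X^\varsigma)^\vee$, the element $u^{-1}$ acts as the transpose of $\varsigma$. Lemma 5(ii) and (iii) give
$$\kappa_{\bar b,\bar\sigma}=\det(1-\varsigma\mid X/X^\varsigma)\ \kappa_{b_u,\sigma_u}.$$
The determinant is nonzero because $\varsigma$ has finite order.

**Step 3: resolving the diagonal.** Let $y_1,\dots,y_e$ be linear coordinates on $X^\varsigma$. Let $b'(E,F)=\bar E\otimes_{\mathbb C}\bar F\otimes L$, with $\sigma'$ given by the same formula as $\bar\sigma$.

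Tensor $b'$ over $S\otimes S$ with the Koszul complex on the elements $y_j\otimes1-1\otimes y_j$. The flip acts by $-1$ on the Koszul generators. The resulting form maps onto $\bar b$ by a quasi-isomorphism.

The $i$-th exterior power has parity $i$, and the flip acts on it by $(-1)^i$. Its supertrace is therefore $\binom ei$. By Lemma 5(ii) and (iii),
$$\kappa_{\bar b,\bar\sigma}=2^{\dim X^\varsigma}\kappa_{b',\sigma'}.$$
Finally, Lemma 5(ii), Lemma 5(iv) and (10) give
$$\kappa_{b',\sigma'}=(-1)^m\frac{\lambda(\varsigma)}{\hat\theta(\varsigma,\varsigma)}\,\beta_\varsigma.$$
Combining the three steps proves (b).

### 7.5. The case of a point

Let $X$ be a point, so that $m=0$. Then $PF=F^\vee$, with $g$ acting by $\lambda(g)(s^{-1}g^{-1}s)^\vee$, and
$$\Theta=\frac{\lambda(\varsigma)}{\hat\theta(\varsigma,\varsigma)}\,\mathrm{ev}\circ\rho(\varsigma^2)^{-1},\qquad\operatorname{tr}_F=\frac1{|G|}\operatorname{str}.$$
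These are the duality and traces of [GY]. (Their formula for $P$ conjugates by $\varsigma$. We conjugate by $\varsigma^{-1}$, which is the choice that makes this $\Theta$ equivariant.)

The classes $[1_U]$ of the irreducible twisted representations form a basis of $HH(\mathcal C)$. The algebra $Z$ has the corresponding basis of idempotents $e_U$. From Section 6,
$$\Omega=\sum_U\frac{\dim U}{|G|}[1_U],\qquad\epsilon(e_U)=\Big(\frac{\dim U}{|G|}\Big)^2,\qquad\tau^U(1)=\frac{|G|}{\dim U}\,e_U.$$
So $\tau^U(1)\mapsto\chi_U$ identifies $Z$ with the Frobenius algebra of twisted class functions used in [GY].

By part (b), $\kappa[1_U]=\langle\chi_U,\nu\rangle_G$. Hence
$$Q=\sum_U\kappa[1_U]\,\chi_U=\nu.$$
This completes the proof of Theorem 3. ∎

### 7.6. A non-semisimple example

In case (LG), let $\hat G=\{1,\varsigma\}$ with trivial twists. Since $w\in(J)$, there is a Koszul factorization $K=R\otimes\Lambda^\bullet J$. Its operator is the Koszul differential plus a term raising the exterior degree.

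The natural surjection $E\otimes_R{}^sK\to\bar E$ is a quasi-isomorphism. Indeed, its kernel is exact for the Koszul differential. The lowest exterior component of a cycle in the kernel can therefore be removed by subtracting a boundary, and this process terminates.

Thus $B(-,[1_K])=(-1)^m\beta_\varsigma$, and Theorem 3(b) becomes
$$q=2^{\,2\dim X^\varsigma-N}\,[1_K].$$
So the crosscap is an explicit multiple of the class of the brane supported on the fixed subspace.

Take $w=x^iy+y^j$ with $i\ge2$ and $j\ge3$ odd, and let $\varsigma(x,y)=(x,-y)$. Theorem 3(a) applies with $m=1$. The closed algebra is the Jacobian ring of $w$ [Dy], which is local of dimension $(i-1)j+1$ and hence not semisimple.

Here $q=[1_K]$, and $K|_{y=0}$ has cohomology $\mathbb C[x]/(x^i)$ in odd degree. The Klein bottle therefore has partition function $\epsilon(Q^2)=\kappa(q)=i$. In particular the crosscap state is nonzero.
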